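\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}

\DeclareMathOperator{\Can}{Cancel}
\DeclareMathOperator{\Stab}{Stab}

\title[Random groups at density $d<3/14$]{A short proof that random groups at density $d<3/14$ act non-trivially on a CAT(0) cube complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Montee's theorem that a random group at density $d<3/14$ acts cocompactly, and without a global fixed point, on a CAT(0) cube complex. We use the antipodal walls of Ollivier--Wise, corrected only inside pairs of 2-cells which share more than $5/14$ of their boundary. No 2-cell lies in two such pairs, so no inductive construction is needed. One counting inequality shows both that the walls embed and that they are quasiconvex.
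\end{abstract}

\maketitle

\section{Introduction}

Gromov's density model produces groups from long random relators, with one parameter controlling how many relators there are.

\begin{defn}
Fix a set $S$ of $n\geq 2$ letters and a number $d\in(0,1)$. Let $R$ consist of $\lfloor(2n-1)^{d\ell}\rfloor$ independent, uniformly distributed, cyclically reduced words of length $\ell$ in $S\cup S^{-1}$. We call $G=\langle S\mid R\rangle$ a \emph{random group at density $d$}. An event holds \emph{with overwhelming probability} (w.o.p.) if its probability converges to $1$ as $\ell\to\infty$.
\end{defn}

An action is \emph{non-trivial} if it has no global fixed point. Property~(T) rules out non-trivial actions on finite-dimensional CAT(0) cube complexes \cite{NR}, and which of the two occurs depends on the density. The following hold w.o.p.
\begin{itemize}
\item If $d<1/2$, then $G$ is infinite, hyperbolic and torsion-free \cite{Gro,Oll04}.
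\item If $d>1/3$, then $G$ has Property~(T) \cite{Zuk,KK}. A recent preprint of Oppenheim \cite{Opp} extends this to $d>1/4$.
\item If $d<1/5$, then $G$ acts non-trivially on a CAT(0) cube complex, by Ollivier--Wise \cite{OW}. Mackay--Przytycki \cite{MP} raised the bound to $5/24$, and Montee \cite{Mon} raised it to $3/14$.
\end{itemize}
We give a new proof of the last result. No divisibility condition is placed on $\ell$.

\begin{thm}[Montee]\label{main}
If $d<3/14$, then w.o.p. a random group at density $d$ has a non-trivial cocompact action on a CAT(0) cube complex.
\end{thm}

A preprint of Ashcroft \cite{Ash} claims actions with unbounded orbits for all $d<1/4$, by a different method. It does not claim cocompactness, and Kharlampovich--Vdovina \cite[Section 1]{KV} report a gap in its argument. We make no use of it.

As in \cite{OW,MP,Mon}, we find walls in the Cayley complex of $G$ and apply Sageev's construction. The walls of Ollivier--Wise cross each 2-cell between antipodal points. Such a wall turns sharply where two 2-cells have a long overlap, and for $d>1/5$ a third 2-cell can meet it on both sides of the turn. Mackay--Przytycki repair the turn by reflecting the two ends of the overlap. They treat overlaps longer than $\ell/4$, and merge the 2-cells involved into \emph{tiles}, which are then merged further. In Montee's proof the tiles come from an iterative three-step procedure, have up to five 2-cells, and may share 2-cells with one another. Most of that proof is a case analysis of the walls in these tiles.

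Our main observation is that below density $3/14$ only overlaps longer than $5\ell/14$ need repair. These occur in isolated pairs of 2-cells, so the tiles can be written down at once. The reason is as follows. Rescale so that 2-cells have perimeter $14$. The isoperimetric inequality then allows less than $3$ units of cancellation per 2-cell. We show that when a wall leaves a tile and returns to it, each ordinary 2-cell on the way uses up one unit of that tile's allowance, and each repaired pair uses up three. So the wall can have crossed at most two 2-cells, both ordinary. The same count shows that it crossed exactly two and that they overlap in length greater than $5$, so that they were a repaired pair after all.

The repair itself is that of \cite[Section 1 and Example 4.9]{MP}, with different lengths. Our counting lemma is a version of \cite[Remark 2.1]{MP} for chains mod~2, and we pass from short wall paths to long ones as in \cite[Theorem 6.1]{MP}. The new points are the choice of tiles and the argument of Proposition~\ref{prop:key}. We also show that both sides of a wall are deep by counting cells, in place of the probabilistic argument and the appeal to one-endedness in \cite{Mon}. Apart from textbook facts, everything we quote is stated in Section~\ref{sec:background}.

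\subsection{Organization}
Section~\ref{sec:background} lists the quoted results and fixes constants. Tiles are defined in Section~\ref{sec:tiles} and walls in Section~\ref{sec:walls}. Section~\ref{sec:trees} proves that the walls are quasi-isometrically embedded trees, and Section~\ref{sec:action} deduces Theorem~\ref{main}.

\section{Background and Conventions}\label{sec:background}

Fix $n\geq2$ and $0<d<3/14$. Let $X$ be the Cayley complex of $G$, that is, the universal cover of the presentation complex. \emph{We give every edge length $14/\ell$}, so that every 2-cell has perimeter $14$. We write $|p,q|$ for distance in $X^{(1)}$, and $|p,q|_Y$ for the path distance in the 1-skeleton of a subcomplex $Y$. The total length of a graph $c$ is $\|c\|$. All 2-cells are closed.

In these units, the basic facts about $X$ read as follows.

\begin{prop}\label{prop:basic}
There is $\delta$, independent of $\ell$, such that w.o.p.:
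\begin{enumerate}
\item $X$ is contractible, $G$ is torsion-free, and $X^{(1)}$ is $\delta$-hyperbolic;
\item every closed edge path of length $L$ bounds a disc diagram with at most $L/7$ 2-cells;
\item the boundary of every 2-cell is an embedded circle, and the intersection of two 2-cells is empty or connected.
\end{enumerate}
\end{prop}

Part (1) is due to Gromov and Ollivier \cite{Gro,Oll04,Oll07}; before rescaling, the hyperbolicity constant is linear in $\ell$. Part (2) is \cite[Theorem 2]{Oll07}, since $14(1-2d)>7$. Part (3) holds for all $d<1/4$; see \cite[Corollary 1.11]{OW} and \cite[Corollary 2.4 and Lemma 2.7]{MP}.

\begin{defn}
Let $Y\subset X$ be a finite union of 2-cells. Write $|Y|$ for the number of its 2-cells, and $\deg_Y(e)$ for the number of them containing an edge $e$. The \emph{cancellation} and the \emph{budget} of $Y$ are
\[
\Can(Y)=\sum_{e\subset Y}(\deg_Y(e)-1)\,\|e\|,\qquad \beta(Y)=3|Y|-\Can(Y).
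\]
\end{defn}

A single 2-cell has budget $3$. If $Y$ and $Y'$ have no common 2-cell, then
\begin{equation}\label{eq:union}
\beta(Y\cup Y')=\beta(Y)+\beta(Y')-\|Y\cap Y'\|.
\end{equation}

\begin{prop}[Non-planar isoperimetric inequality]\label{prop:ipi}
For each $K$, w.o.p. every union of 2-cells $Y\subset X$ with $1\leq|Y|\leq K$ has $\beta(Y)>0$.
\end{prop}

This is due to Odrzyg\'o\'zd\'z \cite[Theorem 1.5]{Odr}; see \cite[Proposition 2.8]{MP} and the paragraph preceding it. The statement there is that, for $d<1/4$ and $\varepsilon>0$, w.o.p. all such $Y$ satisfy $\Can(Y)\leq14(d+\varepsilon)|Y|$ in our units. We have chosen $\varepsilon$ with $14(d+\varepsilon)<3$.

We also need two general results about hyperbolicity. The first is the local-to-global principle for quasi-geodesics, applied to a piecewise geodesic path.

\begin{prop}[{\cite[Chapter 3, Theorem 1.4]{CDP}}]\label{prop:ltg}
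For each $\delta$ there are $N_0,\Lambda\geq1$ with the following property. Suppose that points $v_0,\dots,v_k$ of a $\delta$-hyperbolic geodesic space satisfy
\[
\tfrac12|i-j|\leq|v_i,v_j|\leq7|i-j|\qquad\text{whenever }|i-j|\leq N_0.
\]
Then $|v_0,v_k|\geq k/\Lambda-\Lambda$.
\end{prop}

\begin{thm}[Sageev \cite{Sag95,Sag97}; see also \cite{GMRS}]\label{thm:sageev}
Let $H$ be a quasiconvex subgroup of a hyperbolic group $G$. If the quotient of the Cayley graph of $G$ by $H$ has at least two ends, then $G$ acts non-trivially and cocompactly on a finite-dimensional CAT(0) cube complex.
\end{thm}

Take $\delta$, $N_0$ and $\Lambda$ as above. Fix an integer $N\geq\max\{N_0,\Lambda(\Lambda+7)\}$ and put $K=10N+2$. None of these constants depends on $\ell$. From now on we assume that the conclusions of Propositions~\ref{prop:basic} and~\ref{prop:ipi} hold for this $K$, that $\ell\geq3$, and that $|R|>2n$. All this holds w.o.p., and the rest of the proof is deterministic.

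\section{Building Tiles}\label{sec:tiles}

\begin{defn}
Distinct 2-cells $A,B$ of $X$ are \emph{partners} if $\|A\cap B\|>5$.
\end{defn}

\begin{lemma}\label{lem:partners}
A 2-cell has at most one partner. Partners lie in different $G$-orbits.
\end{lemma}

\begin{proof}
If $A$ had two partners $B,B'$, then \eqref{eq:union} would give $\beta(A\cup B\cup B')<9-5-5<0$, contrary to Proposition~\ref{prop:ipi}. If $gA$ were the partner of $A$, then both $A$ and $g^2A$ would be partners of $gA$, so $g^2A=A$. As $G$ is torsion-free and permutes the 2-cells freely, this forces $g=1$, whereas $gA\neq A$.
\end{proof}

\begin{defn}
A \emph{tile} is either a 2-cell with no partner (a \emph{single tile}) or the union of two partners (a \emph{double tile}). The \emph{weight} $w(T)$ is $1$ for a single tile and $3$ for a double tile. The weight $w(Y)$ of a union of tiles is the sum of their weights.
\end{defn}

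Every 2-cell lies in exactly one tile. Every tile $T$ has $\beta(T)\leq3$, and $T^{(1)}$ has diameter at most $14$.

\begin{lemma}\label{lem:three}
If $Y$ is a union of tiles with $1\leq|Y|\leq K$, then $\beta(Y)+w(Y)\geq3$.
\end{lemma}

\begin{proof}
If $w(Y)=1$, then $\beta(Y)=3$. If $w(Y)=2$, then $Y$ consists of two 2-cells which are not partners, so $\beta(Y)\geq6-5=1$. If $w(Y)\geq3$, use $\beta(Y)>0$.
\end{proof}

\section{Building Walls}\label{sec:walls}

Divide each edge of $X$ into $14$ equal parts and \emph{mark} the midpoint of each part. Along the boundary of a 2-cell $C$ the marked points are spaced $1/\ell$ apart, so the antipodal map $a_C$ of $\partial C$ permutes them. We will join the marked points of each 2-cell in pairs by \emph{chords}.

\begin{construction}\label{con:chords}
In a single tile $C$, join each marked point $y$ to $a_C(y)$.

Order the $G$-orbits of 2-cells. Using Lemma~\ref{lem:partners}, write each double tile as $T=A\cup B$, with $A$ in the earlier orbit. Let $I=A\cap B$ and $x=\|I\|$. Since $\beta(T)=6-x>0$, we have $5<x<6$, and $I$ is an arc by Proposition~\ref{prop:basic}(3). Identify $I$ with $[0,x]$, and let $\rho$ reflect the subarc of length $1$ at each end:
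\[
\rho(y)=\begin{cases}1-y&\text{if }y<1,\\ y&\text{if }1\leq y\leq x-1,\\ 2x-1-y&\text{if }y>x-1.\end{cases}
\]
The marked points of $I$ are the odd multiples of $1/(2\ell)$, and $x$ is a multiple of $1/\ell$. So $\rho$ permutes these points, and the permutation does not depend on the direction chosen on $I$.
\begin{itemize}
\item In $A$, join each marked point $y$ to $a_A(y)$.
\item In $B$, join each marked point $y\in I$ to $a_B(\rho(y))$, and join each marked point outside $I\cup a_B(I)$ to its antipode.
\end{itemize}
\end{construction}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.9]
\draw (0,0) ellipse (3 and 1.6);
\draw (-3,0)--(3,0);
\draw[line width=2pt] (-3,0)--(-1.9,0) (1.9,0)--(3,0);
\coordinate (y) at (-2.75,0);
\coordinate (p) at (2.36,0.99);
\coordinate (o) at (2.36,-0.99);
\coordinate (q) at (1.59,-1.36);
\draw[red,thick] (p)--(y)--(q);
\draw[red,dashed] (y)--(o);
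\fill[red] (y) circle (2.2pt);
\fill[red] (p) circle (2.2pt);
\fill[red] (q) circle (2.2pt);
\node at (-2.6,0.3) {$y$};
\node[above right] at (p) {$a_A(y)$};
\node[right] at (2.45,-1.02) {$a_B(y)$};
\node[below right] at (q) {$a_B(\rho(y))$};
\node at (-0.5,1.1) {$A$};
\node at (-0.8,-1.15) {$B$};
\node at (1,0.25) {$I$};
\end{tikzpicture}
\caption{Two chords in a double tile. The thick subarcs of $I$ are reflected by $\rho$. The dashed antipodal chord is not used.}
\label{fig:tile}
\end{figure}

Since $x<7$, the arc $I$ is disjoint from $a_A(I)$ and $a_B(I)$. Hence each marked point of a 2-cell is an end of exactly one chord of that 2-cell, and no chord of $A$ or $B$ has both ends in $I$. The ends of any chord are at distance between $6$ and $7$ in the boundary of its 2-cell. The construction is $G$-invariant.

\begin{defn}
Let $\Gamma$ be the graph whose vertices are the marked points and whose edges are the chords. A \emph{wall} is a component of $\Gamma$. A \emph{tile-wall} of a tile $T$ is a component of the subgraph formed by the chords of the 2-cells of $T$.
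\end{defn}

A tile-wall is either one chord, or a path of two chords with vertices $a_A(y)$, $y$, $a_B(\rho(y))$, as in Figure~\ref{fig:tile}. In particular it has at most one chord in each 2-cell.

\begin{lemma}\label{lem:far}
Distinct vertices $p,q$ of a tile-wall of $T$ satisfy
\[
|p,q|_T\geq2\beta(T)+w(T).
\]
\end{lemma}

\begin{proof}
For a single tile both sides equal $7$. For a double tile the right side is $15-2x<5$. The graph $T^{(1)}$ consists of three arcs with the same endpoints, of which $I$ is the shortest. So $\partial A$ and $\partial B$ are isometrically embedded in it, and the ends of a chord are at distance at least $6$.

It remains to consider $p=a_A(y)$ and $q=a_B(\rho(y))$ with $y\in I$. A shortest path from $p$ to $q$ in $T^{(1)}$ passes through an endpoint of $I$, which we may take to be $0$. The formula for $\rho$ gives $y+\rho(y)\leq2x-1$, so
\[
|p,q|_T=(7-y)+(7-\rho(y))\geq15-2x.\qedhere
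\]
\end{proof}

\section{Walls are Quasi-isometrically Embedded Trees}\label{sec:trees}

Subdivide $X^{(1)}$ at the marked points, and call the resulting edges \emph{segments}. A \emph{chain} is a finite set of segments, and chains are added mod~$2$. A path determines the chain of segments which it traverses an odd number of times. The next lemma says that the bound in Lemma~\ref{lem:far} is preserved under sums.

\begin{lemma}\label{lem:count}
Let $Y$ be a finite union of tiles. For each tile $T\subset Y$, let $c_T$ be a chain in $T^{(1)}$ with $\|c_T\|\geq2\beta(T)+w(T)$. Then $c=\sum_Tc_T$ satisfies
\[
\|c\|\geq2\beta(Y)+w(Y).
\]
\end{lemma}

\begin{proof}
For a segment $e$ of $Y$, let $j(e)\geq1$ be the number of tiles of $Y$ containing $e$. By the definition of cancellation,
\[
\sum_e(j(e)-1)\|e\|=\Can(Y)-\sum_T\Can(T)=\sum_T\beta(T)-\beta(Y).
\]
Let $k(e)\leq j(e)$ be the number of chains $c_T$ containing $e$. Then $k(e)\leq2(j(e)-1)$ unless $k(e)=j(e)=1$, in which case $e\in c$. Summing over $e$ gives
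\[
2\sum_T\beta(T)+w(Y)\leq\sum_T\|c_T\|\leq2\Big(\sum_T\beta(T)-\beta(Y)\Big)+\|c\|.\qedhere
\]
\end{proof}

\begin{defn}
A \emph{wall path} is an edge path in $\Gamma$, with at least one chord, which does not backtrack. Cut it into maximal subpaths $\gamma_1,\dots,\gamma_m$ such that the chords of $\gamma_i$ lie in one tile $T_i$. We call $T_1,\dots,T_m$ its \emph{tile sequence}.
\end{defn}

Consecutive tiles in this sequence are different. Each $\gamma_i$ has one or two chords, and joins distinct vertices of a tile-wall of $T_i$.

\begin{prop}\label{prop:key}
Suppose that the tile sequence $T_1,\dots,T_m$ of a wall path from $p$ to $q$ has no repetition, and that $m\leq N$. Then
\begin{enumerate}
\item $|p,q|\geq m$, and
\item no tile other than $T_1,\dots,T_m$ contains both $p$ and $q$.
\end{enumerate}
\end{prop}

\begin{proof}
Join the ends of each $\gamma_i$ by a path $\alpha_i$ in $T_i^{(1)}$ of length at most $14$. Let $\alpha$ be a path from $p$ to $q$ in $X^{(1)}$ of length at most $14N$, to be chosen below. These paths form a loop of length at most $28N$, which becomes a closed edge path of $X$ once backtracks are removed. By Proposition~\ref{prop:basic}(2) there is a set $D$ of at most $4N$ 2-cells such that, as chains,
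\[
\alpha=\sum_{i=1}^m\alpha_i+\sum_{C\in D}\partial C.
\]
Group the terms by tile. That is, let $c_T$ be the sum of the $\partial C$ with $C\in D$ and $C\subset T$, plus $\alpha_i$ if $T=T_i$. Then $\alpha=\sum_Tc_T$. Let $Z$ be the union of the tiles with $c_T\neq0$. There are at most $5N$ of them, so $|Z|\leq K-2$.

Every tile $T\subset Z$ satisfies $\|c_T\|\geq2\beta(T)+w(T)$. Indeed, the mod~$2$ boundary of $c_{T_i}$ consists of the two ends of $\gamma_i$. So $c_{T_i}$ contains a path between them, and Lemma~\ref{lem:far} applies. In particular $T_i\subset Z$. Any other non-zero $c_T$ is a cycle in $T^{(1)}$, so its length is at least $14$, while $2\beta(T)+w(T)\leq7$.

(1) Take $\alpha$ to be a geodesic. By Lemma~\ref{lem:count} and Proposition~\ref{prop:ipi},
\[
|p,q|=\|\alpha\|\geq2\beta(Z)+w(Z)\geq m.
\]

(2) Suppose that another tile $T_0$ contains $p$ and $q$, and take $\alpha$ to be a shortest path in $T_0^{(1)}$. Let $Y$ be the union of the tiles of $Z$ other than $T_0$. It contains $T_1$, so it is non-empty. The chain
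\[
\sum_{T\subset Y}c_T=\alpha+c_{T_0}
\]
lies in both $Y$ and $T_0$. So $\|Y\cap T_0\|\geq2\beta(Y)+w(Y)$ by Lemma~\ref{lem:count}. Now \eqref{eq:union} and Lemma~\ref{lem:three} give
\[
\beta(Y\cup T_0)=\beta(Y)+\beta(T_0)-\|Y\cap T_0\|\leq3-\beta(Y)-w(Y)\leq0.
\]
Since $|Y\cup T_0|\leq K$, this contradicts Proposition~\ref{prop:ipi}.
\end{proof}

\begin{thm}\label{thm:trees}
The ends of a wall path with $k$ chords are at distance at least $k/\Lambda-\Lambda$ in $X^{(1)}$. Every wall is a tree, and has at most one chord in each 2-cell.
\end{thm}

\begin{proof}
First let $k\leq N$. We claim that the tile sequence has no repetition. Otherwise choose $i<j$ with $T_i=T_j$ and $j-i$ minimal, so that $j\geq i+2$. The tiles of $\gamma_{i+1}\cdots\gamma_{j-1}$ differ from each other and from $T_i$, and both ends of this path lie in $T_i$. This contradicts Proposition~\ref{prop:key}(2).

So for $k\leq N$ the distance between the ends is at least $k/2$, by Proposition~\ref{prop:key}(1). It is also at most $7k$. Since $N\geq N_0$, Proposition~\ref{prop:ltg} gives the first assertion for all $k$. A cycle in a wall, traversed many times, would violate it. Hence walls are trees.

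Suppose that a wall has two chords in one 2-cell, and take the wall path which begins with one of them and ends with the other. Its ends are at distance at most $7$, so it has at most $\Lambda(\Lambda+7)\leq N$ chords. Its first and last tiles agree, so by the claim it lies in one tile-wall. But a tile-wall has at most one chord in each 2-cell.
\end{proof}

\section{Action on a CAT(0) Cube Complex}\label{sec:action}

Fix a wall $W$ which contains a chord. Regard the 2-cells as regular polygons and draw the chords straight. By Theorem~\ref{thm:trees}, this embeds $W$ in $X$ as a tree, and any 2-cell meeting $W$ meets it in exactly one chord. The ends of that chord lie on different edges, because edges are shorter than $6$. So $W$ crosses each edge at most once, and crosses zero or two edges of each 2-cell.

As $X$ is simply connected, there is therefore a unique partition of its vertices into two \emph{sides} such that an edge joins opposite sides exactly when $W$ crosses it. Let $H$ be the subgroup of $\Stab(W)$, of index at most two, which preserves each side.

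\begin{lemma}\label{lem:qc}
The group $H$ acts cocompactly on $W$ and is quasiconvex in $G$.
\end{lemma}

\begin{proof}
There are finitely many $G$-orbits of chords, and an element of $G$ which takes a chord of $W$ to a chord of $W$ stabilizes $W$. So $\Stab(W)$, and hence $H$, acts cocompactly on $W$. Thus $H$ is at finite Hausdorff distance from the vertex set of $W$. That set is quasiconvex in $X^{(1)}$, by Theorem~\ref{thm:trees} and the stability of quasi-geodesics.
\end{proof}

\begin{lemma}\label{lem:deep}
Each side contains infinitely many $H$-orbits of vertices.
\end{lemma}

\begin{proof}
Let $\bar X=H\backslash X$ and $\bar W=H\backslash W$. Since $H$ acts freely and both $X$ and $W$ are contractible, the inclusion $\bar W\subset\bar X$ is a homotopy equivalence. Hence $H_2(\bar X,\bar W)=0$. Make $\bar W$ a subcomplex by cutting in two each edge and each 2-cell that it crosses. There are no 3-cells, so the cellular boundary map
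\[
\partial\colon C_2(\bar X,\bar W)\longrightarrow C_1(\bar X,\bar W)
\]
is injective. Each cell not contained in $\bar W$ has at least one of the original vertices, and all of its original vertices lie on one side. Assign the cell to that side. Then $\partial$ takes the 2-cells of a side to combinations of 1-cells of the same side.

Suppose that one side has only $v<\infty$ vertices in $\bar X$. We have $v\geq1$, as $W$ crosses an edge. Since $\bar X$ covers the presentation complex, each of these vertices meets $2n$ ends of edges and $|R|\ell$ corners of 2-cells. A 2-cell has at most $\ell$ corners at original vertices. So this side has at most $2nv$ 1-cells and at least $|R|v$ 2-cells. As $|R|>2n$, this contradicts the injectivity of $\partial$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The graph $H\backslash X^{(1)}$ is connected and locally finite. Each side has infinite image in it by Lemma~\ref{lem:deep}, and only finitely many edges join the two images by Lemma~\ref{lem:qc}. So this graph has at least two ends. Since $G$ is hyperbolic and $H$ is quasiconvex, Theorem~\ref{thm:sageev} gives the required action.
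\end{proof}

\end{document}
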